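# One-loop amplitudes with a space-like gluon at any multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Next-to-leading order (NLO) calculations in hybrid $k_T$-factorization require one-loop amplitudes with a space-like gluon. In the auxiliary parton method their definition rests on a conjecture that has so far been checked only for individual processes. We prove it for any number of massless quarks, gluons and real or virtual photons, at full color and to every order in the dimensional regulator. The proof gives rules for computing these amplitudes without auxiliary partons. It also determines the non-factorizing remainder, and shows that unpolarized cross sections need no symmetrization over the auxiliary partons.

## 1 Introduction

High-energy factorization [1] describes collisions at small $x$ through hard matrix elements in which an incoming gluon carries transverse momentum. The auxiliary parton method [2] defines these in a gauge invariant way. The gluon is emitted by an on-shell quark or gluon whose momentum grows with a parameter $\Lambda$. At tree level the limit $\Lambda\to\infty$ exists, does not depend on the auxiliary parton, and reproduces the on-shell amplitude for $|k_T|\to0$.

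All three properties fail at one loop. Van Hameren, Motyka and Ziarko [3] conjectured that they are restored by subtracting a process-independent multiple of the tree amplitude. The NLO formalism of [3,4] is built on this conjecture. For auxiliary quarks, integrand reduction had earlier been used to show that the divergence in $\Lambda$ is only logarithmic [5], and the all-plus amplitudes were obtained in [6]. Blanco, Giachino, van Hameren and Kotko [7] verified the conjecture for $g^\star gg$, $g^\star q\bar q$, $g^\star gH$ and $g^\star q\bar q e^+e^-$. Byrne [8] extracted the vertices $g^\star ggg$ and $g^\star q\bar qg$ from five-parton amplitudes.

A decomposition into one- and two-Reggeon exchange is expected from the general theory of the Regge limit [9–12]. Deriving it from Feynman graphs takes some care. The eikonal approximation can miss leading terms [13], and one-loop integrals in physical kinematics can have hidden Glauber regions [14]. Moreover, the known one-loop collinear factorization [15,16] gives the on-shell limit only if that limit commutes with $\Lambda\to\infty$.

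In this paper we prove the conjecture at arbitrary multiplicity. We use the background field method, with the trees in a light-cone gauge in which they have no eikonal coupling to the auxiliary parton. Only scalar boxes then produce $\ln\Lambda$, and their coefficients add up to the tree amplitude. All other terms are bounded directly in Feynman parameter space.

The universal functions that appear are known from the parton impact factors and splitting amplitudes [15,16]. The new results are the proof for arbitrary multiplicity, including the on-shell limit, and the formulas for what remains after the subtraction.

## 2 The auxiliary parton method

### 2.1 Definitions

Let $A$ and $B$ be the incoming and outgoing auxiliary parton. Auxiliary quarks have a flavor of their own and no electric charge. The other legs form a set $X$ of massless quarks, gluons and photons, of which one, $b$, is incoming. A photon may be virtual and attached to a massless lepton line, and then counts as one leg. We consider QCD corrections at lowest order in the electric charge.

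With light-like $p,q$ of positive energy, and $k_T$ orthogonal to both, set

$$
k=p+k_T,\qquad p_A=\Lambda p+\frac{\beta^2|k_T|^2}{2\Lambda\,p\cdot q}\,q+\beta k_T,\qquad p_B=p_A-k, \tag{1}
$$

where $\beta=1/(1+\sqrt{1-1/\Lambda})$. These are the momenta of [7], with $p_A$ and $k$ taken incoming. We write $\hat k=k_T/|k_T|$.

The legs of $X$ have outgoing momenta $K_j$ that sum to $k$. For $S\subset X$, with complement $\bar S$, define

$$
K_S=\sum_{j\in S}K_j,\qquad \omega_S=2p\cdot K_S=-\omega_{\bar S},\qquad \sigma_j=\operatorname{sgn}\omega_j . \tag{2}
$$

Only $b$ has $\sigma_j=-1$, so $\omega_S\neq0$ for every non-empty proper subset.

We assume *regular* kinematics. This means that no particle of $X$ is soft or collinear to another, and that no non-empty set of its outgoing particles has zero momentum transverse to the beams. Leptons count as separate particles here. In the limit $|k_T|\to0$ the last condition is imposed on proper subsets only.

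Color matrices obey $[T^c,T^d]=if^{cde}T^e$. The $T^c$ act on the auxiliary line, $\mathbf T_j^c$ is the outgoing color charge of leg $j$, and quark generators have $\operatorname{Tr}t^ct^d=\delta^{cd}/2$. Amplitudes are unrenormalized, in $4-2\epsilon$ dimensions. As in [7], $\delta_R=1$ denotes the 't Hooft–Veltman scheme and $\delta_R=0$ the four-dimensional helicity scheme. We abbreviate

$$
a_T=g^2c_\Gamma\Big(\frac{\mu^2}{|k_T|^2}\Big)^{\epsilon},\qquad 
c_\Gamma=\frac{\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{(4\pi)^{2-\epsilon}\,\Gamma(1-2\epsilon)},\qquad 
\int_l=\mu^{2\epsilon}\!\int\!\frac{d^{4-2\epsilon}l}{(2\pi)^{4-2\epsilon}} . \tag{3}
$$

### 2.2 Background field

We use the following standard representation [17]. A one-loop amplitude is the one-loop effective action in background Feynman gauge, evaluated on the tree-level solution of the field equations that is multilinear in the external wave functions. This solution may be taken in any gauge. Bubbles on on-shell legs are omitted.

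Let $A_S$ and $\Psi_S$ be the gluon and quark components of the solution generated by the legs in $S$ [18]. Since $\omega_S\ne0$, we can impose, recursively in $|S|$,

$$
p\cdot A_S=0\qquad\text{for all } S\neq X, \tag{4}
$$

and likewise for the photons. For the full set we take $A_X=J/k^2$, where $iJ^\mu$ is the amputated conserved current. The tree amplitude is then

$$
\mathcal M^{(0)}\simeq 2g\Lambda\,T^c\mathcal A_0^c,\qquad 
\mathcal A_0^c=\frac{p\cdot J^c}{k^2}=\frac{\hat k\cdot J^c}{|k_T|}. \tag{5}
$$

A background gluon with color $a$, polarization $\varepsilon$ and outgoing momentum $K$ couples to the quantum gluon through $-igT^a_{\rm adj}V$, where

$$
V_{\beta\alpha}=g_{\beta\alpha}\,(l_{\rm in}+l_{\rm out})\cdot\varepsilon+2\,\mathbb F_{\beta\alpha},\qquad 
\mathbb F_{\beta\alpha}=\varepsilon_\beta K_\alpha-K_\beta\varepsilon_\alpha . \tag{6}
$$

We now define two one-loop quantities that involve neither $\Lambda$ nor the auxiliary parton.

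The first, $\mathcal C^c$, is the one-loop amplitude for $X$ and one extra background gluon with incoming momentum $k$, color $c$ and wave function $p^\mu/k^2$. The tree line joining this gluon to the loop is also in background Feynman gauge, and its self-energy is included.

For the second, let $iH^{cd}_{\mu\nu}(l)$ be the amputated tree-level two-point function of the quantum gluon in the background of all of $X$, leaving out the insertion of $A_X$. Its incoming momenta are $l$ and $l'=k-l$. With $H^{cd}=p^\mu p^\nu H^{cd}_{\mu\nu}$, put

$$
E^{cd}=\operatorname{f.p.}\int_l\frac{H^{cd}(l)}{(l^2+i0)(l'^2+i0)(-2p\cdot l+i0)} . \tag{7}
$$

To take the finite part, give the quadratic denominators Feynman parameters that sum to one, and give the linear one a parameter $0<\tau<\tau_0$. Then let $\tau_0\to\infty$ and drop the term in $\ln\tau_0$. Only scalar boxes have such a term.

### 2.3 Auxiliary parton type

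In the form given in [7], the conjectured subtraction is the tree amplitude times

$$
a_TN_c\Big[\frac{2\ln\Lambda-i\pi}{\epsilon}+\frac{\pi^2}{3}+v_{\rm aux}\Big], \tag{8}
$$

with $v_g=-1/\epsilon^2$ and

$$
v_q=\frac{13}{6\epsilon}+\frac{83-3\delta_R}{18}+\frac1{N_c^2}\Big(\frac1{\epsilon^2}+\frac3{2\epsilon}+\frac{7+\delta_R}2\Big)-\frac{n_f}{N_c}\Big(\frac2{3\epsilon}+\frac{10}9\Big).
$$

The conjecture says that the remaining virtual contribution is independent of $\Lambda$ and of the auxiliary parton, has poles of on-shell form, and has the correct on-shell limit.

The all-order version involves the background-field self-energy and vertex corrections, derived in Appendix C:

$$
\begin{aligned}
\Pi&=\frac1{\epsilon(1-2\epsilon)}\Big[4N_c-n_f-\frac{N_s}{3-2\epsilon}\Big],\qquad N_s=(1-\delta_R\epsilon)N_c-n_f,\\
\Gamma_g&=-\Pi+\frac{N_s\,\Xi}{(1-\epsilon)(1-2\epsilon)(3-2\epsilon)},\\
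\Gamma_q&=\frac{N_c}{2\epsilon(1-2\epsilon)}\Big[\frac{1-\delta_R\epsilon}{1-\epsilon}-4\Big]+\frac1{N_c}\Big[\frac1{\epsilon^2(1-2\epsilon)}-\frac{1-\delta_R\epsilon}{2\epsilon(1-\epsilon)}\Big].
\end{aligned}\tag{9}
$$

The matrix $\Xi^{ij}=\delta^{ij}-2\hat k^i\hat k^j$ acts on the transverse gluon polarizations and flips the helicity.

## 3 Results

With $\psi$ the digamma function, define

$$
\begin{aligned}
G^{cd}&=2ig\,E^{cd}-a_T\frac{2\pi i}{\epsilon}\sum_j\sigma_j\mathbf T_j^d\,\mathcal A_0^c,\qquad\quad \mathcal B^{cd}=\tfrac14\big(G^{cd}+G^{dc}\big),\\
\mathcal A_1^e&=\mathcal C^e-\frac i2f^{cde}G^{cd}-a_T\Big[\Pi+\frac{2N_c}{\epsilon}\big(\psi(1-2\epsilon)-\psi(1-\epsilon)\big)\Big]\mathcal A_0^e .
\end{aligned}\tag{10}
$$

**Theorem.** *For every $X$ as in Section 2.1, in regular kinematics, the following holds at each order in $\epsilon$ and for every $\eta>0$.*

*(a) For $\Lambda\to\infty$,*

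$$
\frac{\mathcal M^{(1)}}{2g\Lambda}=T^c\mathcal A_1^c+\{T^c,T^d\}\mathcal B^{cd}
+a_T\Big[\mathcal V_{\rm aux}+\frac{2\pi i}{\epsilon}\,T^d\sum_j\sigma_j\mathbf T_j^d\Big]T^c\mathcal A_0^c+O\big(\Lambda^{-1/2+\eta}\big), \tag{11}
$$

*where, with $\kappa=0$ for auxiliary gluons and $\kappa=1$ for quarks and antiquarks,*

$$
\mathcal V_{\rm aux}=\frac{2N_c}{\epsilon}\big[\ln\Lambda+\psi(1)-\psi(1-\epsilon)\big]-(1-\kappa)\frac{N_c}{\epsilon^2}+\Pi+\Gamma_{\rm aux}. \tag{12}
$$

*(b) For $|k_T|\to0$, $|k_T|\mathcal A_1$ tends to the on-shell one-loop amplitude for a gluon with momentum $p$ and polarization $\hat k$, and $|k_T|\mathcal B$ tends to zero.*

*(c) The poles of $\mathcal A_1$ are given by the on-shell formula acting on $\mathcal A_0$, with $p$ as the gluon momentum. The term with $\mathcal B$ in (11) is finite.*

By color conservation, the phase operator in (11) equals

$$
-\frac{i\pi N_c}{\epsilon}-\frac{4\pi i}{\epsilon}\,T^d\,\mathbf T_b^d . \tag{13}
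$$

Its first term, added to the helicity-conserving part of (12), expands to (8). Its second term is the factorization-violating phase of Catani, de Florian and Rodrigo [16]. Section 3.4 shows how this phase and $\mathcal B$ drop out at NLO, which completes the proof of the conjecture.

We derive the estimates for $\operatorname{Re}\epsilon=-\eta$ small and negative. Appendix B.4 carries them over to the Laurent coefficients.

### 3.1 $\Lambda\to\infty$

Appendix B.2 shows that only three sets of graphs contribute to $\mathcal M^{(1)}/(2g\Lambda)$, up to $O(\Lambda^{-1/2+\eta})$.

1. $A$ and $B$ fuse directly into a gluon. This gives $T^c\mathcal C^c$.
2. The loop corrects the vertex of $A$, $B$ and $A_X$. This gives $a_T\Gamma_{\rm aux}T^c\mathcal A_0^c$.
3. Two quantum gluons, and nothing else, attach to the auxiliary line. The eikonal limit of the integrand is that of $2ig\,T^dT^cE^{cd}$.

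It also shows that in the third set the limit may be taken under the integral, except in the scalar boxes with two background insertions. There one must keep the exact propagator $(l-p_A)^2$ and a factor $(1-y)^\kappa$, where $y$ is its Feynman parameter.

Write the two-insertion part of $H^{cd}$ as $\sum_S[h_S^{cd}+O(p\cdot l)]/(l-K_S)^2$. From (4), (6) and $\not p\,(\not l-\not K_S)\not p=(2p\cdot l-\omega_S)\not p$ we get

$$
h_S^{cd}=g^2\omega_S^2\,(T_{\rm adj}^{a'}T_{\rm adj}^{a})_{dc}\,A^a_S\cdot A^{a'}_{\bar S}
\qquad\text{or}\qquad 
h_S^{cd}=h_{\bar S}^{dc}=g^2\omega_S\,\bar\Psi_{\bar S}\,t^dt^c\!\not p\,\Psi_S \tag{14}
$$

for gluon and quark insertions respectively.

In the gauge (4) the four-gluon vertex does not contribute to $p\cdot J$, and only one term of the three-gluon vertex does:

$$
p\cdot J^e=\sum_S\Big[\frac{ig}2f^{eaa'}\omega_S\,A_S^a\cdot A_{\bar S}^{a'}+g\,\bar\Psi_{\bar S}\,t^e\!\not p\,\Psi_S\Big]. \tag{15}
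$$

Pairing $S$ with $\bar S$ turns the color factors in $h_S/\omega_S$ into commutators. Comparison with (15) gives the sum rule

$$
\sum_S\frac{h_S^{cd}}{\omega_S}=-ig f^{cde}\,p\cdot J^e=ig|k_T|^2f^{cde}\mathcal A_0^e . \tag{16}
$$

Now substitute $y=\tau/(\Lambda+\tau)$ in the box. Up to power corrections, $\Lambda$ times the box equals $\int_0^\infty d\tau\,(1+\tau/\Lambda)^{2\epsilon-\kappa}I_S(\tau)$, where

$$
I_S(\tau)=\frac{i\mu^{2\epsilon}\Gamma(2+\epsilon)}{(4\pi)^{2-\epsilon}}\int\frac{d^3x\;\delta(1-x_0-x_1-x_2)}{\big[x_0x_2|k_T|^2+x_1(\tau\omega_S-x_0K_S^2-x_2K_{\bar S}^2)-i0\big]^{2+\epsilon}} \tag{17}
$$

is also the $\tau$-integrand of the box in (7). At large $\tau$ it is dominated by $x_1\sim1/\tau$:

$$
I_S(\tau)=-\frac{2i}{\epsilon}\,\frac{a_T}{g^2|k_T|^2\,\omega_S\,\tau}+O(\tau^{-2+\eta}). \tag{18}
$$

The leading term depends on $S$ only through $1/\omega_S$, so the sum rule applies. We use $T^dT^c\,if^{cde}=N_cT^e/2$ and

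$$
\int_{\tau_0}^\infty\frac{d\tau}\tau\Big(1+\frac\tau\Lambda\Big)^{2\epsilon-\kappa}=\ln\frac\Lambda{\tau_0}+\psi(1)-\psi(\kappa-2\epsilon)+O(1/\Lambda).
$$

The three sets then add up to

$$
T^c\mathcal C^c+2ig\,T^dT^cE^{cd}+a_T\Big\{\Gamma_{\rm aux}+\frac{2N_c}\epsilon\big[\ln\Lambda+\psi(1)-\psi(\kappa-2\epsilon)\big]\Big\}T^c\mathcal A_0^c . \tag{19}
$$

Inserting (10), with $T^dT^c=\frac12\{T^c,T^d\}-\frac i2f^{cde}T^e$ and $\psi(1-2\epsilon)-\psi(-2\epsilon)=-1/(2\epsilon)$, gives (11). This proves (a).

### 3.2 $|k_T|\to0$

We first need $H$ for $l=zp+l_T$, that is, for $p\cdot l=0$. By (4) the source $p^\mu e^{-il\cdot x}$ is covariantly conserved. The quantum field $a_\mu$ that it generates therefore obeys $D\cdot a=0$ and solves the linearized field equations. At a pole $(l-K_S)^2=0$ the currents on both sides are thus conserved, and only physical states are exchanged.

A linearized gauge transformation changes $p\cdot a$ by $p\cdot\partial\theta$, which vanishes at momenta $l$ and $l'$. Each side is therefore the gauge invariant quantity $p\cdot J$ of a tree-level subprocess. Since $H$ vanishes at large $z$ (Appendix B.1), it is the sum of its poles, as in on-shell recursion [19]:

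$$
H^{cd}=-\sum_S\sum_{\rm states}\frac{(p\cdot J_L^c)(p\cdot J_R^d)}{(l-K_S)^2+i0}. \tag{20}
$$

Here $J_L$ contains $S$ and $J_R$ contains $\bar S$. Both also contain the exchanged particle, and are evaluated at the pole $z=z_S$. We take the poles of each graph to be distinct; other regular points follow by continuity.

**The two-gluon term.** Appendix B.3 gives

$$
2igE^{cd}=\frac{2g\,\mu^{2\epsilon}\,\Gamma(1+\epsilon)}{(4\pi)^{2-\epsilon}|k_T|^{2+2\epsilon}}\int_0^1\!\frac{dx}{[x(1-x)]^{1+\epsilon}}\;\operatorname{f.p.}\!\int_0^\infty\! d\tau\,H^{cd}(xk+\tau p)+O(1). \tag{21}
$$

Current conservation implies $p\cdot J_L=-x\,k_T\cdot J_L/z_S$ and $p\cdot J_R=-(1-x)\,k_T\cdot J_R/(1-z_S)$. A residue in (20) is therefore $O(x(1-x)|k_T|^2)$, unless $S$ or $\bar S$ is a single parton $j$. In that case one factor is $g\omega_j\mathbf T_j$, and the other involves the original current $J$ up to $O(|k_T|)$. With $z=x+\tau$,

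$$
H^{cd}(xk+\tau p)=g\sum_j\Big[\frac{(1-x)\,\mathbf T_j^c\;p\cdot J^d}{z}+\frac{x\,\mathbf T_j^d\;p\cdot J^c}{1-z-i0\,\sigma_j}\Big]+O(|k_T|^2). \tag{22}
$$

The finite parts of the two $\tau$-integrals are $-\ln x$ and $\ln(1-x)+i\pi\sigma_j$. The $x$-integrals are Euler integrals. Color conservation reads $\sum_j\mathbf T_j^cJ^d=if^{cde}J^e$. The terms in $i\pi\sigma_j$ cancel the subtraction in $G$, and we are left with

$$
G^{cd}=\frac{4ia_T}{\epsilon}\big[\psi(1-2\epsilon)-\psi(-\epsilon)\big]f^{cde}\mathcal A_0^e+O(1). \tag{23}
$$

The leading term is antisymmetric, so $|k_T|\mathcal B=O(|k_T|)$.

**The one-gluon term.** The effective action is gauge invariant, so in $\mathcal C$ we may subtract a pure gauge from the extra gluon. Its wave function becomes $(p-k)/k^2=\hat k/|k_T|$. Its higher components solve the source-free field equations, so they can be taken to be the usual tree currents. Appendix B.3 then shows that $|k_T|\mathcal C^a$ equals the on-shell amplitude plus

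$$
a_T\Pi\,\hat k\cdot J^a+\frac{2ig\,\Gamma(\epsilon)}{(4\pi)^{2-\epsilon}}\Big(\frac{\mu^2}{|k_T|^2}\Big)^{\epsilon}f^{acd}\int_0^1\frac{dx}{[x(1-x)]^{\epsilon}}\;p^\mu\hat k^\nu H^{cd}_{\mu\nu}(xp)+O(|k_T|). \tag{24}
$$

Only the term $2\mathbb F$ of (6) appears here. At $l=xk$, the other term and the quark and ghost vertices are $O(|k_T|)$.

Apply the pole argument to $p^\mu\hat k^\nu H_{\mu\nu}(zp)$ at $k_T=0$. Now $p\cdot J_L$ vanishes unless $z_S=0$. Hence $p^\mu\hat k^\nu H^{cd}_{\mu\nu}=igf^{cde}\,\hat k\cdot J^e/z$, and (24) becomes $a_T(\Pi+2N_c/\epsilon^2)\,\hat k\cdot J^a$.

Insert this and (23) into (10). Since $\psi(-\epsilon)=\psi(1-\epsilon)+1/\epsilon$, all terms proportional to $a_T$ cancel. This proves (b).

### 3.3 Poles

If an on-shell tree amplitude is of order $g^N$, the poles of the unrenormalized one-loop amplitude are [20]

$$
g^2c_\Gamma\Big[\sum_{i\ne j}\frac{\mathbf T_i\cdot\mathbf T_j}{\epsilon^2}\Big(\frac{\mu^2}{-s_{ij}-i0}\Big)^{\epsilon}-\sum_i\frac{\gamma_i}{\epsilon}+\frac{N\beta_0}{2\epsilon}\Big]\mathcal M^{(0)}, \tag{25}
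$$

with $\beta_0=(11N_c-2n_f)/3$, $\gamma_g=\beta_0/2$ and $\gamma_q=3C_F/2$. The terms that pair $A$ or $B$ with a leg of $X$ are

$$
\frac2{\epsilon^2}\sum_j\mathbf T_j\cdot\big(\mathbf T_A+e^{i\pi\epsilon\sigma_j}\mathbf T_B\big)\Big(\frac{\mu^2}{\Lambda\omega_j-i0}\Big)^{\epsilon}.
$$

Their poles are those of an on-shell gluon with momentum $p$ and charge $\mathbf T_A+\mathbf T_B$, plus $(2N_c/\epsilon)\ln\Lambda$, plus the phase operator in (11).

Relative to the on-shell formula for $g^\star X$, the other terms leave

$$
a_T\Big[\frac{N_c-2C_{\rm aux}}{\epsilon^2}+\frac{\beta_0-2\gamma_{\rm aux}}{\epsilon}\Big],
$$

where $C_{\rm aux}$ is the Casimir of the auxiliary parton. These are the remaining poles of (12).

So the first two terms of (11) together have poles of on-shell form, proportional to $T^c$. For auxiliary gluons, $T^c$ is antisymmetric and $\{T^c,T^d\}$ is symmetric. All these poles therefore belong to $\mathcal A_1$, which proves (c).

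### 3.4 Symmetrization

Since $H^{cd}(l)=H^{dc}(l')$, the linear denominator in the symmetric part of (7) becomes $-i\pi\delta(2p\cdot l)$. By (16) this part contains no $\ln\tau_0$. We may then use (20), in which each propagator integrates over $z$ to $-i\pi/|\omega_S|$. This gives

$$
\mathcal B^{cd}=\operatorname*{Sym}_{cd}\Big[\frac{ig}{4}\sum_{S\ni b}\frac{\mu^{2\epsilon}}{|\omega_S|}\int\!\frac{d^{2-2\epsilon}l_T}{(2\pi)^{2-2\epsilon}}\sum_{\rm states}\mathcal A_{0,L}^c\,\mathcal A_{0,R}^d-a_T\frac{i\pi}\epsilon\sum_j\sigma_j\mathbf T_j^d\mathcal A_0^c\Big], \tag{26}
$$

where Sym averages over $c\leftrightarrow d$. The tree amplitudes $\mathcal A_{0,L}$ and $\mathcal A_{0,R}$ have space-like gluons with transverse momenta $l_T$ and $k_T-l_T$. This is the two-Reggeon exchange expected from unitarity and from [11], with its infrared phase removed.

Now interfere (11) with the tree amplitude. Sum over all colors and over the auxiliary helicities. The phase operator is anti-Hermitian and $\Xi$ is traceless, so both drop out:

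$$
\frac{\operatorname{Re}\,\mathcal M^{(0)\dagger}\mathcal M^{(1)}}{|\mathcal M^{(0)}|^2}\simeq a_T\mathcal V_{\rm aux}\big|_{\Xi=0}+\frac{\operatorname{Re}\,\mathcal A_0^{e\dagger}\big(\mathcal A_1^e+s\,d^{cde}\mathcal B^{cd}\big)}{|\mathcal A_0|^2}. \tag{27}
$$

Here $s=0,1,-1$ for auxiliary gluons, quarks and antiquarks. The term with $\mathcal B$ is absent for gluons. For quarks it is removed, at any multiplicity, by the quark–antiquark symmetrization proposed in [7].

*If the helicities of $X$ are summed as well, no symmetrization is needed.*

To see this, consider a propagator in $\mathcal A_{0,L}$ or $\mathcal A_{0,R}$. It carries either a sum $K$ of outgoing momenta, with $K^2\ge0$, or $P-K$, where $P$ is the incoming momentum and $P^2\le0$. In the second case $\zeta=p\cdot K/p\cdot P$ lies in $(0,1)$, and

$$
(P-K)^2\le(1-\zeta)(P^2-K^2/\zeta)\le0 .
$$

No propagator changes sign, so the $i0$ plays no role in (26). A product of tree amplitudes with vector couplings is real once it is summed over spins and colors. Hence $d^{cde}\mathcal A_0^{e\dagger}\mathcal B^{cd}$ is purely imaginary and does not contribute to (27).

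### 3.5 $\emptyset\to g^\star gg$ and $\emptyset\to g^\star\bar qq$

As a check, let $X$ consist of two partons. Then $\mathcal C=a_T(\Pi+\Gamma_b)\mathcal A_0$ and $K_S^2=K_{\bar S}^2=0$. Integrating (17) first over $\tau$ gives

$$
\operatorname{f.p.}\!\int\! d\tau\,I_S=-\frac{2ia_T}{\epsilon\, g^2|k_T|^2\omega_S}\Big[\ln\frac{\omega_S-i0}{|k_T|^2}+\psi(1+\epsilon)-2\psi(-\epsilon)+\psi(-2\epsilon)\Big].
$$

For quarks, the term $2p\cdot l$ in the numerator adds a triangle, which contributes $a_TN_c\mathcal A_0/\epsilon^2$. Equation (10) yields

$$
\mathcal A_1=a_T\Big\{\Gamma_b-\frac{c_bN_c}{\epsilon^2}+\frac{2N_c}{\epsilon}\Big[\ln\frac{|\omega_b|}{|k_T|^2}-\frac{i\pi}2+\psi(1+\epsilon)-\psi(1-\epsilon)\Big]\Big\}\mathcal A_0, \tag{28}
$$

with $c_g=3$ and $c_q=2$. Through $O(\epsilon^0)$, the real part of the braces reproduces both amplitudes $\mathcal A_1^{\rm re}$ of [7], including their dependence on $\delta_R$ and $n_f$. The imaginary part is the one required by (c).

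## 4 Conclusions

We have proved the conjecture of [3] for any number of massless partons and photons, with the subtraction (12) valid to all orders in $\epsilon$. Equations (7) and (10) give the subtracted amplitude in terms of integrals with at most one linear denominator, and (26) gives the non-factorizing remainder. The virtual contribution in hybrid $k_T$-factorization can therefore be computed without an on-shell amplitude that has one more leg.

The proof uses massless propagators and renormalizable vertices. It does not cover heavy quarks, axial-vector quark loops, or the effective Higgs–gluon coupling, for which the power counting is different [13]. It is a one-loop statement and makes no claim about exponentiation.

## A Contour deformation

For loop denominators $(l+r_i)^2$, let

$$
F=\sum_{i<j}x_ix_jY_{ij},\qquad \bar F=\sum_{i<j}x_ix_j|Y_{ij}|,\qquad Y_{ij}=-(r_i-r_j)^2 .
$$

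We show that in regular kinematics

$$
\sum_i|x_i\partial_iF|\ge c\,\bar F \tag{A.1}
$$

for all $x_i>0$, with $c>0$ uniform for large $\Lambda$ and small $|k_T|$. Suppose not. Then there is a sequence along which $\bar F=1$ and all $x_i\partial_iF\to0$.

Take light-cone components along the two incoming particles, with $p_A$ in the plus direction. These particles cut the loop into arcs I and II. Outgoing particles at the two cutting vertices are assigned to arc I.

For a propagator $i$, let $\xi_i^-\ge0$ be the minus momentum emitted along its arc between $A$ and $i$. Let $\xi_i^+\ge0$ be the plus momentum emitted along the rest of that arc. Momentum conservation gives

$$
Y_{ij}=P_{ij}\mp2(\xi_i^+\xi_j^-+\xi_j^+\xi_i^-),\qquad P_{ij}=2\xi_i^+\xi_i^-+2\xi_j^+\xi_j^-+|r_{i\perp}-r_{j\perp}|^2 . \tag{A.2}
$$

The upper sign holds within an arc, where $Y_{ij}\le0$. The lower sign holds between the arcs.

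Split $F=F_{\rm I}+F_{\rm II}+F_\times$ accordingly, and split $\frac12\sum_{i,j}x_ix_jP_{ij}$ in the same way. With $Z^\pm_{\rm I}=\sum_{i\in\rm I}x_i\xi_i^\pm$ we have $F_{\rm I}=P_{\rm I}-2Z_{\rm I}^+Z_{\rm I}^-$, and likewise for II. Therefore

$$
F_\times=P_\times+2(Z_{\rm I}^+Z_{\rm II}^-+Z_{\rm II}^+Z_{\rm I}^-)\ge P_\times+2\sqrt{(P_{\rm I}-F_{\rm I})(P_{\rm II}-F_{\rm II})}.
$$

Summing $x_i\partial_iF$ over each arc gives $F_\times\to\frac12$ and $F_{\rm I},F_{\rm II}\to-\frac14$. The inequality then forces $x_ix_j|r_{i\perp}-r_{j\perp}|^2\to0$ for all pairs.

By regularity, an entry that does not grow with $\Lambda$ obeys $|Y_{ij}|\le C|r_{i\perp}-r_{j\perp}|^2$. The one exception, at small $|k_T|$, is a pair on the same arc that encloses all outgoing particles of $X$. But then $F$ vanishes on the other arc, which has just been excluded. So only the growing entries survive in the limit.

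For a growing entry, $i$ carries the momentum $\Lambda p$ and $j$ does not. With $w_i=2p\cdot r_i$ we have $Y_{ij}=\Lambda(w_j-w_i)+O(1)$, and $|w_j-w_i|$ is bounded below by (2). Summing over the two kinds of propagators,

$$
\sum_jw_jx_j\partial_jF-\sum_iw_ix_i\partial_iF=\sum_{i,j}|w_j-w_i|\,x_ix_j|Y_{ij}|+o(1).
$$

The left side tends to zero and the right side does not. This contradiction proves (A.1).

Following [21], deform $x_i\to x_ie^{-i\theta\phi_i}$, with $\phi_i=x_i\partial_iF/\bar F$ and a small fixed $\theta$. The Jacobian is bounded, and

$$
\operatorname{Im}F=-\theta\bar F\Big[\sum_i\phi_i^2+O(\theta^2)\Big]\le-c'\bar F .
$$

*All parameter integrals may therefore be estimated with $\bar F$ in place of $F$.*

The polynomials that approximate $F$ below are limits of $F$ under rescalings of the $x_i$, so they also obey (A.1). The condition on $\phi$ is convex, and stable under small relative changes of the monomials. So $F$ and its approximation can be put on a common contour wherever they are close.

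## B Power counting

A graph with $N$ loop propagators and numerator $\mathcal N$ is a linear combination of the terms

$$
\Gamma(\nu-r)\int d^Nx\;\delta\Big(1-\sum_i x_i\Big)\,(\Box^r\mathcal N)(\bar l)\;F^{\,r-\nu},\qquad \nu=N-2+\epsilon, \tag{B.1}
$$

where $r\ge0$ and $\bar l=-\sum_i x_ir_i$. Infrared divergences are at most logarithmic, so these integrals converge at fixed kinematics for $\operatorname{Re}\epsilon=-\eta$.

### B.1 Numerators

By an *insertion* we mean a background component of a proper subset of $X$. The component $A_X$ occurs only in $\Pi$ and $\Gamma_{\rm aux}$. Tree lines that carry $A$ or $B$ are taken in background Feynman gauge, and $q\cdot\varepsilon_{A,B}=0$. A tree denominator that carries just one of $A$ and $B$ is $\pm\Lambda\omega_S+O(1)$.

Let $v^+\propto q\cdot v$ and $v^-\propto p\cdot v$. Call "frame $Q$" the result of the boost $v^\pm\to Q^{\mp1}v^\pm$. In that frame $K_S=O(Q)$ and $\Psi_S=O(Q^{1/2})$. Because of (4), $A_S=O(1)$.

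Consider a tree with $u$ denominators and $L$ legs, in a frame where all its momentum components are $O(Q)$. By dimensional analysis its numerator is $O(Q^{2u+4-L})$, counting $Q^{1/2}$ for each external quark.

Taking $Q=\sqrt z$ shows that a term of $H_{\mu\nu}$ with $m\ge2$ insertions is $O(z^{1-m/2})$ in that frame. Each contraction with $p$ supplies a further $z^{-1/2}$. This is the fall-off used in Section 3.2.

### B.2 Large $\Lambda$

**$A$ and $B$ enter the loop at the same vertex.** The loop integral is then independent of $\Lambda$. With $m$ insertions before $A$ and $B$ meet, counting in frame $\sqrt\Lambda$ and boosting back gives $O(\Lambda^{1-m/2})$. For $m=0$, a three-point vertex gives $2g\Lambda T^cp^\mu+O(1)$, which yields $\mathcal C$. A four-point vertex is $O(1)$.

**They enter at different vertices.** These vertices cut the loop into two arcs. Route $\Lambda p$ through the "fast" arc, the one whose parameters sum to $y\le\frac12$, and set $\rho=1+\Lambda y$.

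Let the fast arc have $N_1$ propagators and $m_1$ insertions, counting those on its end vertices and on the trees of $A$ and $B$. Let the slow arc have $N_2$ propagators and $m_2$ insertions, and let $\gamma$ of its two ends be gluons.

For $|l^+|\lesssim\rho$, $|l^-|\lesssim1$ and $|l_T|\lesssim\sqrt\rho$, count the fast side in frame $\sqrt\Lambda$ and the slow side in frame $\sqrt\rho$. The relative boost supplies $(\Lambda/\rho)^{1/2}$ for each connecting gluon. For a quark it is already included in the spinor factors. Including the tree denominators in $\mathcal N$,

$$
|\mathcal N|\le C\,\Lambda^{N_1-m_1/2}\,\rho^{N_2-1-m_2/2}\,(\Lambda/\rho)^{\gamma/2}. \tag{B.2}
$$

The point $\bar l$ lies in this range. Since $\mathcal N$ is a polynomial, $\rho^r\Box^r\mathcal N$ obeys the same bound.

Write the fast and slow parameters as $yu_i$ and $(1-y)v_j$. Then $\bar F\ge c\,\Lambda y\,W$, where $W=\sum u_iv_j$ runs over the pairs with $Y_{ij}\ne0$. At most two pairs are missing, namely those separated by $A$ alone or by $B$ alone.

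Suppose first that there are not two missing pairs with a common propagator. Then $W$ vanishes only at isolated corners, and does so linearly in all $N-2$ directions. Hence $\int du\,dv\,W^{-\operatorname{Re}\nu}$ converges. The range $\Lambda y<1$ reduces, after rescaling $y$, to a convergent integral independent of $\Lambda$. With the measure $y^{N_1-1}dy$, the graph is bounded by

$$
C\,\Lambda^{1-m_1/2}\int_1^\Lambda\frac{d\rho}\rho\;\rho^{\,\eta-m_2/2}\Big(\frac\rho\Lambda\Big)^{1-\gamma/2}. \tag{B.3}
$$

In this case $m_1\ge1$ whichever arc is fast, so the graph is $O(\Lambda^{1/2+\eta})$.

**The remaining graphs.** In these, $A$ and $B$ attach directly to the two ends of one propagator, whose parameter we call $y\in(0,1)$. Let the other arc have $n$ vertices and $m$ insertions.

For $n=1$, everything is $O(1)$ in frame $\Lambda$ except the component $p\cdot A_X$. This gives $\Gamma_{\rm aux}$.

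For $n\ge2$, give $l^2$ and $l'^2$ the parameters $v_0=(1-t)(1-x)$ and $v_n=(1-t)x$, so that the interior parameters sum to $t$. Then

$$
\bar F\ge c\,(1-y)\big[\Lambda y\,t+(1-y)v_0v_n\big].
$$

Expand the numerator in powers $t^j$. The integral

$$
\int_0^1 dx\int_0^1 dt\;t^{n-2+j}\,[\rho t+x(1-x)]^{\,r-n+\eta}
$$

is $O(\rho^{r-n+\eta})$ if $j+r\ge1$, and $O(\rho^{1-n})$ if $j=r=0$. So (B.3) holds with $m_1=0$, except that the term $j=r=0$ gains a factor $\rho^{1-\eta}$. Near $y=1$ the integrand is at worst $(1-y)^{-1+2\eta}$, which is integrable.

Unless $m=2$ and $j=r=0$, the integrand in (B.3) thus falls at least as $\rho^{-1/2}$. Terms with $\gamma<2$ are then $O(\Lambda^{1/2+\eta})$. For $\gamma=2$, replacing the auxiliary line by $4\Lambda^2p^\mu p^\nu/(-2\Lambda\,p\cdot l+i0)$ makes a relative error $O(\rho/\Lambda)$. The total error is again $O(\Lambda^{1/2+\eta})$, and the eikonal integral converges at large $\tau$.

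The case $m=2$, $j=r=0$ is a scalar box of size $O(\Lambda^{-1}\ln\Lambda)$. Its numerator is evaluated at $\bar l=yp_A+(1-y)xk$, which is $O(1)$ in frame $\Lambda$. In that frame only $\mathbb F_{\bar S}\mathbb F_S$ and $\bar\Psi_{\bar S}\gamma^\nu\!\not K_S\gamma^\mu\Psi_S$ reach $O(\Lambda^2)$, and only in the component (14). Everything else is $O(\Lambda)$ and negligible.

That component multiplies the auxiliary line contracted with $q_\mu q_\nu$. At leading power this contraction is $4(q\cdot p_A)^2$ for a gluon, by (6), and $4(q\cdot p_A)\,q\cdot(p_A-\bar l)$ for a quark. This is the factor $(1-y)^\kappa$ of Section 3.1.

### B.3 Small $|k_T|$

In $E$ and $\mathcal C$, the only entry of $F$ that tends to zero is the one between $l^2$ and $l'^2$. Graphs without this pair are smooth at $k_T=0$. The bubbles, with $n=1$, already have the form (24).

For $n\ge2$, write the interior parameters as $tu_j$, and set $\tau=0$ in the case of $\mathcal C$. Then

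$$
F=x(1-x)|k_T|^2+t\sum_ju_jL_j+O(t)\,\bar F,\qquad L_j=\tau\omega_{S_j}-(1-x)K_{S_j}^2-xK_{\bar S_j}^2 , \tag{B.4}
$$

where $l-K_{S_j}$ is the momentum of the $j$-th interior propagator.

Let $\bar L$ be the sum of the absolute values of the monomials in $\sum_j u_jL_j$. Only $K_{S_1}^2$ and $K^2_{\bar S_{n-1}}$ can vanish. Hence $\bar L\ge c\,x(1-x)$, and $\bar L\ge c\,u_ju_{j'}$ for $j\ne j'$. The second inequality justifies the error term in (B.4). Also, $\bar L$ vanishes at no more than two corners, and does so linearly.

In $E$ we have $\nu=n+\epsilon$, and $\int d\tau\,dx\,du\,\bar L^{-n+\eta}$ converges at these corners. Terms with a factor $t$ or with $r\ge1$ are therefore bounded as $k_T\to0$, while (B.3) controls large $\tau$. In the remaining term, extend the $t$-integral to infinity, again with a bounded error. With $\Delta=x(1-x)|k_T|^2$,

$$
\Gamma(n+\epsilon)\int du\int_0^\infty\!\frac{t^{n-2}\,dt}{\big(\Delta+t\sum_j u_jL_j\big)^{n+\epsilon}}=\frac{\Gamma(1+\epsilon)}{\Delta^{1+\epsilon}}\prod_j\frac1{L_j}.
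$$

Since $L_j=-(xk+\tau p-K_{S_j})^2+\Delta$, the product restores the interior propagators at $l=xk+\tau p$, up to a relative $O(|k_T|^2)$. This proves (21).

In $\mathcal C$ we have $\nu=n-1+\epsilon$. Subtract the integrand at $\Delta=0$, whose integral is the on-shell graph up to $O(|k_T|)$. In the difference, terms with a factor $t$ or with $r\ge1$ are $O(|k_T|^2)$, because $\int dx\,du\;x(1-x)\bar L^{-n+\eta}$ converges. The remaining $t$-integral gives $\Gamma(\epsilon)\Delta^{-\epsilon}\prod_jL_j^{-1}$. This proves (24).

### B.4 Expansion in $\epsilon$

Each remainder above, multiplied by a fixed power of $\epsilon$, is holomorphic in a disc around $\epsilon=0$. Like any Feynman integral, it grows there at most as a fixed power of $\Lambda$ or $1/|k_T|$. On the chord $\operatorname{Re}\epsilon=-\eta$ we have shown that it is power suppressed.

The harmonic measure of this chord, seen from the origin, tends to one as $\eta\to0$. By the two-constants theorem and Cauchy's formula, every Laurent coefficient obeys the same power bound, with an arbitrarily small loss in the exponent.

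## C Self-energy and vertices

With (6), the gluon and ghost bubbles have the numerator

$$
2(1-\delta_R\epsilon)(2l-k)^\mu(2l-k)^\nu+8(k^2g^{\mu\nu}-k^\mu k^\nu).
$$

Under the integral, $(2l-k)^\mu(2l-k)^\nu$ becomes $-(k^2g^{\mu\nu}-k^\mu k^\nu)/(3-2\epsilon)$. The scalar bubble is $ia_T/[g^2\epsilon(1-2\epsilon)]$.

Squaring the Dirac operator shows that quark loops are included by $(1-\delta_R\epsilon)N_c\to N_s$ in terms without $\mathbb F$, and by $4N_c\to4N_c-n_f$ in terms with $\mathbb F$. This gives $\Pi$.

The vertex corrections are $-ig^2\int_r\mathcal N/[r^2(p_A-r)^2(p_B-r)^2]$. Put $r=r'+x_1p_A+x_2p_B$ and $x_0=1-x_1-x_2$, so that $F=x_1x_2|k_T|^2$.

For quarks, normalized to the tree vertex $\gamma^\mu$,

$$
\begin{aligned}
\mathcal N_q={}&N_c\Big[2(1-\delta_R\epsilon)\not r'\,r'^\mu-(x_1+x_2)|k_T|^2\gamma^\mu\Big]\\
&+\frac1{N_c}\Big[(1-\delta_R\epsilon)\not r'\gamma^\mu\!\not r'-|k_T|^2\big(x_0+(1-\delta_R\epsilon)x_1x_2\big)\gamma^\mu\Big].
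\end{aligned}
$$

For gluons, the off-shell leg is polarized along $q$, and $q\cdot k$ is negligible. Put $P=q\cdot p_A$ and $Z=(k\cdot\varepsilon_A)(k\cdot\varepsilon_B)+\frac12|k_T|^2\,\varepsilon_A\cdot\varepsilon_B$. The traces needed are

$$
\operatorname{tr}\mathbb F_A\mathbb F_B=2Z,\quad \operatorname{tr}\mathbb F_B\mathbb F_k=2P\,k\cdot\varepsilon_B,\quad \operatorname{tr}\mathbb F_A\mathbb F_k=-2P\,k\cdot\varepsilon_A,\quad \operatorname{tr}\mathbb F_A\mathbb F_B\mathbb F_k=-2PZ .
$$

Graphs with a four-point vertex vanish. Normalized to the tree vertex $\varepsilon_A\cdot\varepsilon_B$, the triangles give

$$
\mathcal N_g=4N_s\,x_0\,(r\cdot\varepsilon_A)(r\cdot\varepsilon_B)-\tfrac12(4N_c-n_f)(x_1+x_2)|k_T|^2\,\varepsilon_A\cdot\varepsilon_B .
$$

All parameter integrals are Dirichlet integrals, and they give $\Gamma_q$ and $\Gamma_g$ in (9).
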